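\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem*{TheM}{Main Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\renewcommand{\Re}{\operatorname{Re}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}

\begin{document}

\title[The Dichotomy for Constrained Willmore Tori]{A Short Proof of the
  Dichotomy for Constrained Willmore Tori in the 4--Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C42,53A30,53A05}


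\begin{abstract}
  By a theorem of Bohle, a constrained Willmore torus in $S^4$ has a spectral
  curve of finite genus unless it is super conformal or Euclidean minimal with
  planar ends. We give a short proof. The Euler--Lagrange equation defines an
  endomorphism of each space of holomorphic sections with non--trivial
  monodromy. Its eigenvectors show that all but finitely many multipliers come
  from the holonomy of the associated family, and a discriminant argument
  compactifies the curve of holonomy eigenvalues. The proof needs no
  classification of holonomies, no polynomial Killing fields and no Pl\"ucker
  formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Willmore energy $\mathcal W$ of a surface in $S^4$ is the squared
$L^2$--norm of its trace free second fundamental form. If $\mathcal W$ is
stationary at a conformal immersion for all infinitesimal variations that
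preserve conformality, one speaks of a \emph{constrained Willmore surface},
see \cite{BPP02,BPP1}. Willmore surfaces are examples, and so are surfaces of
constant mean curvature in 3--dimensional space forms.

Two classes of constrained Willmore tori are given directly by elliptic
functions: the super conformal tori, which come from elliptic curves in
$\CP^3$ by twistor projection, and the minimal tori with planar ends in
$\R^4=S^4\backslash\{\infty\}$. All others are governed by their
\emph{spectral curve}. This Riemann surface is defined for every conformal
torus with trivial normal bundle \cite{Ta98,GS98,BLPP}. It normalizes the set
of Floquet multipliers of a Dirac type operator, and in general its genus is
infinite. The purpose of this paper is a short proof of the following theorem
of Bohle~\cite{Bo}.

\begin{TheM}
  Suppose that the constrained Willmore torus $f\colon T^2\to S^4$ is not
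  minimal with planar ends in $S^4\backslash\{\infty\}$ for any choice of the
  point $\infty$. Denote its normal bundle by $\perp_f$.
  \begin{itemize}
  \item If $\deg(\perp_f)=0$, the spectral curve of $f$ has finite genus.
  \item If $\deg(\perp_f)\neq0$, then $f$ is super conformal.
  \end{itemize}
\end{TheM}

The theorem was preceded by the following special cases:
\begin{itemize}
\item finite type for tori of constant mean curvature, and for harmonic tori
  in $S^3$ (Pinkall, Sterling 1989, \cite{PS89}; Hitchin 1990, \cite{Hi}),
\item finite type for constrained Willmore tori in $S^3$ (Schmidt 2002,
  \cite{S02}),
\item the second statement for Willmore tori (Leschke, Pedit, Pinkall 2003,
  \cite{LPP05}).
\end{itemize}
For a recent account of constrained Willmore maps and their families of flat
connections see also \cite{OS}.

The proof in \cite{Bo} is, as far as we know, the only one of the general
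case. It first sorts the holonomies of an associated family $\nabla^\mu$ of
flat connections into four types, using the Pl\"ucker formula with monodromy
and the asymptotic analysis of spectral curves in \cite{BPP2}. It then studies
a limit equation at $\mu=\infty$ by means of B\"acklund transforms. Finally it
constructs, type by type, polynomial Killing fields or polynomial families of
parallel sections. (Section~4 of \cite{Bo} indicates a second way to finite
genus, which also rests on the classification and on \cite{BPP2}.)

We start instead from an arbitrary multiplier of $f$, and we never need to
know the type of the holonomy. There are three steps:
\begin{itemize}
\item The Euler--Lagrange equation defines an endomorphism of the finite
  dimensional space of holomorphic sections with a given non--trivial
  multiplier. An eigenvector is either $\nabla^\mu$--parallel for some $\mu$
  or, up to conjugation, a solution of the limit equation. A rank count shows that the limit equation
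  contributes only finitely many multipliers, except for super conformal and
  Euclidean minimal tori.
\item The joint eigenvalues of the holonomy form a curve with finitely many
  branch points over the $\mu$--plane, because a suitable discriminant is
  bounded near $\mu=0$ and $\mu=\infty$.
\item This curve therefore covers the set of multipliers up to finitely many
  points. By Riemann--Roch this forces $\deg(\perp_f)=0$, and it bounds the
  genus of the spectral curve.
\end{itemize}
Apart from the basic formulas for the mean curvature sphere and the
Euler--Lagrange equation, we use only standard facts about elliptic operators
and analytic curves.

Several ingredients have earlier sources. The idea that the Euler--Lagrange
equation yields an operator on Floquet solutions whose eigenvalue is a
function on the spectral curve is due to Schmidt \cite[Section~5.3]{S02}. Our
operator is a M\"obius geometric counterpart in $S^4$, defined for normal
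bundles of any degree. Its eigenvalue equation occurs in
\cite[Section~2.5]{Bo} as a reformulation of $\nabla^\mu\psi=0$.
Lemma~\ref{lem:limit} is a weak form of \cite[Proposition~4.1]{Bo}, with a
different proof. To control the holonomy at a pole of $\nabla^\mu$ through the
$(0,1)$--part of the connection is Hitchin's idea \cite{Hi}, used also in
\cite{LPP05,Bo}. That positive degree makes every multiplier occur is noted in
\cite{BPP2}, and the sign of the degree is reversed by duality as in
\cite{LPP05}.

Section~\ref{sec:setup} fixes the notation. Sections~\ref{sec:multipliers}
and~\ref{sec:holonomy} contain the first two steps. In Section~\ref{sec:proof}
we prove the Main Theorem and then derive its detailed form
\cite[Theorem~5.1]{Bo}, which describes the spectral curve as a 2-- or 4--fold
covering of $\CP^1$. Only this supplement uses results of \cite{BPP2}.

\section{The Associated Family and the Spectrum}
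\label{sec:setup}

The material of this section is known, see \cite{BFLPP02,BLPP,Bo}. We put it
into a form adapted to a complex coordinate on the torus.

\subsection{Conformal tori in the quaternionic projective line}
Let $T^2=\C/\Gamma$ with coordinate $z$, and let $V$ be the trivial bundle
with fiber $\H^2$. Complex scalars always act on $V$ by right multiplication.
Thus $V$ is a complex bundle of rank~4 on which right multiplication by $j$ is
anti--linear. We write 1--forms as $\omega=\omega'dz+\omega''d\bar z$, so that
$*\omega=i\omega'dz-i\omega''d\bar z$. If $\omega$ has values in
$\End_\H(V)$, then $\omega''(vj)=(\omega'v)j$. Bundles on $T^2$ and their
pullbacks to $\C$ are denoted by the same letter.

A conformal immersion $f\colon T^2\to S^4=\HP^1$ is a quaternionic line
subbundle $L\subset V$. Its derivative is $\delta=\pi d_{|L}$, where
$\pi\colon V\to V/L$ is the projection. Its mean curvature sphere congruence
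is a section $S$ of $\End_\H(V)$ with $S^2=-1$ and $SL=L$. By
\cite[Chapter~5]{BFLPP02}, $S$ and the \emph{Hopf fields}
$A=\frac14(SdS+*dS)$, $Q=\frac14(SdS-*dS)$ satisfy
\begin{gather*}
  *\delta=S\delta=\delta S,\qquad dS=2{*}Q-2{*}A,\qquad
  \im A\subset L\subset\ker Q,\\
  *A=SA=-AS,\qquad *Q=-SQ=QS.
\end{gather*}
Let $V_\pm$ and $L_\pm$ be the $\pm i$--eigenbundles of $S$ in $V$ and $L$.
They are exchanged by $j$. Since $f$ is immersed,
\begin{equation}\label{eq:delta}
  \delta'\colon L_+\xrightarrow{\;\cong\;}V_+/L_+,\quad \delta'L_-=0,\qquad
  \delta''\colon L_-\xrightarrow{\;\cong\;}V_-/L_-,\quad \delta''L_+=0.
\end{equation}
The $S$--anti--commuting part of $d$ is $A+Q$. With respect to
$V=V_+\oplus V_-$ we therefore have
\begin{equation}\label{eq:blocks}
  \partial_z=\begin{pmatrix}\partial_+&A'\\ Q'&\partial_-\end{pmatrix},
  \qquad
  \partial_{\bar z}=\begin{pmatrix}\bar\partial_+&Q''\\
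    A''&\bar\partial_-\end{pmatrix},
\end{equation}
where each of $A'$, $A''$, $Q'$, $Q''$ consists only of the block shown. As
$Q$ vanishes on $L$, it follows that
\begin{equation}\label{eq:osculate}
  \text{$v,v_z$ span $V_+$ if $v$ spans $L_+$},\qquad
  \text{$v,v_{\bar z}$ span $V_-$ if $v$ spans $L_-$}.
\end{equation}

\begin{Lem}\label{lem:type}
  If a closed $V$--valued 1--form $\omega$ takes values in $L$, then
  $\omega'\in L_+$ and $\omega''\in L_-$.
\end{Lem}
\begin{proof}
  Projecting $\omega'_{\bar z}=\omega''_z$ to $V/L$ gives
  $\delta''\omega'=\delta'\omega''$. By \eqref{eq:delta} the two sides lie in
  complementary summands, so both vanish, and the claim follows.
\end{proof}

The normal bundle is $\Hom_\C(L_-,V_+/L_+)$, and $L_-\cong\overline{L_+}$.
Hence
\begin{equation}\label{eq:degree}
  \deg(\perp_f)=2\deg(L_+)=2\deg(V_+/L_+).
\end{equation}
The \emph{dual surface} $f^\perp$, given by $L^\perp\subset V^*$, is a mirror
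image of $f$. Its mean curvature sphere congruence is $S^*$, its Hopf fields
are $-Q^*$ and $-A^*$, and its normal bundle has degree $-\deg(\perp_f)$.

The immersion is \emph{super conformal} if $A\equiv0$ or $Q\equiv0$. In this
case $\deg(\perp_f)\neq0$. Indeed, by duality we may assume $A\equiv0$. Then
\eqref{eq:delta} and \eqref{eq:blocks} show that $L_+$ is a non--constant
holomorphic curve in $\CP^3$, so $\deg(L_+)<0$.

The immersion is \emph{Euclidean minimal with planar ends} if and only if all
its mean curvature spheres pass through one point $\infty$, that is, if $V$
has a constant $S$--invariant quaternionic line. The spheres are then planes
in $S^4\backslash\{\infty\}$, and the ends are the finitely many points of
$f^{-1}(\infty)$.

\subsection{The Euler--Lagrange equation and the associated family}
A conformal torus is constrained Willmore if and only if there is an
$\End_\H(V)$--valued 1--form $\eta$, the \emph{Lagrange multiplier}, with
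$\im\eta\subset L\subset\ker\eta$ for which $2{*}A+\eta$ is closed. See
\cite{BPP02,BPP1} for this Euler--Lagrange equation and
\cite[Section~2.2]{Bo} for its quaternionic form. From now on $f$ is
constrained Willmore and $\eta$ is fixed. We set $\alpha=2{*}A+\eta$ and
$\beta=2{*}Q+\eta$, so that
\begin{equation}\label{eq:EL}
  d\alpha=d\beta=0,\qquad dS=\beta-\alpha,\qquad
  \im\alpha\subset L\subset\ker\beta.
\end{equation}
The dual surface has the Lagrange multiplier $-\eta^*$.

We say that $(f,\eta)$ is of \emph{holomorphic type} if $\eta\equiv0$ and $f$
is super conformal or Euclidean minimal with planar ends. (Both kinds of
surfaces are Willmore, so they admit $\eta\equiv0$.) This property is
invariant under duality.

Write $\alpha=2i(\Phi\,dz-\Psi\,d\bar z)$, so that
$\Phi=A'+\frac1{2i}\eta'$ and $\Psi=A''-\frac1{2i}\eta''$. Closedness of
$\alpha$ and Lemma~\ref{lem:type} give
\begin{equation}\label{eq:PhiPsi}
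  \Phi_{\bar z}+\Psi_z=0,\qquad \im\Phi\subset L_+,\qquad \im\Psi\subset L_-.
\end{equation}
The \emph{associated family} is
\[
\nabla^\mu=d+(\mu-1)\Phi\,dz+(\mu^{-1}-1)\Psi\,d\bar z,\qquad \mu\in\C_*.
\]
A section $\psi$ is $\nabla^\mu$--parallel if and only if $\psi j$ is
$\nabla^{1/\bar\mu}$--parallel.

\begin{Lem}
  All connections $\nabla^\mu$ are flat.
\end{Lem}
\begin{proof}
  The curvature is $(\mu+\mu^{-1}-2)(\Psi_z-[\Phi,\Psi])\,dz\wedge d\bar z$.
  By \eqref{eq:EL} we have $S_{\bar z}\Phi=2i\Psi\Phi$ and
  $S_z\Psi=-2i\Phi\Psi$. Adding the $\bar z$--derivative of $S\Phi=i\Phi$ to
  the $z$--derivative of $S\Psi=-i\Psi$ now gives $[\Phi,\Psi]=\Psi_z$.
\end{proof}

\subsection{The spectrum}\label{sec:spectrum}
A section $\psi$ over $\C$ has \emph{multiplier}
$h\in\M=\Hom(\Gamma,\C_*)\cong\C_*^2$ if $\psi(z+\gamma)=h(\gamma)\psi(z)$ for
all $\gamma\in\Gamma$. Every $h\in \M$ has the form
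\begin{equation}\label{eq:ac}
  h(\gamma)=e^{a\gamma+c\bar\gamma},\qquad a,c\in\C.
\end{equation}
The pair $(a,c)$ is unique up to adding $(-\bar\kappa,\kappa)$, with $\kappa$
in the lattice
$\Gamma'=\{\kappa\mid\kappa\bar\gamma-\bar\kappa\gamma\in2\pi i\Z
\text{ for all }\gamma\in\Gamma\}$. Hence $[c]\in\hat T=\C/\Gamma'$ and
$a+\bar c\in\C$ are continuous functions of $h$, and
$\log|h(\gamma)|=\Re((a+\bar c)\gamma)$.

By \eqref{eq:delta}, the components $(\pi\psi_{\bar z})_+$ and
$(\pi\psi_z)_-$ depend only on $\varphi=\pi\psi$. They make up the
quaternionic holomorphic structure $D\varphi$ of $V/L$. The other two
components of $\pi d\psi$ vanish for exactly one lift $\psi$ of $\varphi$.
Thus $\pi$ identifies
\[
\Hh_h=\{\psi\colon\C\to\H^2\mid \psi\text{ has multiplier }h\text{ and }
d\psi\text{ takes values in }L\}
\]
with the space of solutions to $D\varphi=0$ with multiplier $h$. This in turn
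is isomorphic to the kernel of the elliptic operator
$D_{a,c}=e^{-az-c\bar z}De^{az+c\bar z}$ on $T^2$, so it has finite dimension.
Up to terms of order zero, $D_{a,c}$ is the sum of a $\bar\partial$--operator
on $V_+/L_+$ and its conjugate. By Riemann--Roch and \eqref{eq:degree},
\begin{equation}\label{eq:index}
  \operatorname{index}D_{a,c}=\deg(\perp_f).
\end{equation}
The \emph{spectrum} of $f$ is $\Spec=\{h\in\M\mid\Hh_h\neq0\}$. By
\eqref{eq:PhiPsi} it contains the multiplier of every non--zero
$\nabla^\mu$--parallel section that has one. If the spectrum is an analytic
curve, its normalization is the \emph{spectral curve} $\Sigma_{mult}$ of $f$.

We shall use the following form of analytic Fredholm theory. \emph{For a
holomorphic family of Fredholm operators of index zero, the set of parameters
with non--trivial kernel is locally the zero set of one holomorphic function.}
(Split off an invertible block of finite codimension and take the determinant
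of its Schur complement.)

\section{The Multipliers of a Constrained Willmore Torus}
\label{sec:multipliers}

In this section we show that the associated family sees almost the whole
spectrum. No assumption is made on the normal bundle.

\subsection{Main result of the section}

\begin{Pro}\label{pro:multipliers}
  If $(f,\eta)$ is not of holomorphic type, then every $h\in\Spec$, with at
  most eight exceptions, is the multiplier of a non--zero
  $\nabla^\mu$--parallel section for some $\mu\in\C_*$.
\end{Pro}

The proof is given in Section~\ref{sec:proof_multipliers}, after two lemmas.

\subsection{An endomorphism of $\Hh_h$}

\begin{Lem}\label{lem:operator}
  For every $h\neq1$ there is a complex linear map $B_h\colon\Hh_h\to\Hh_h$
  such that $B_h\psi=b\psi$, with $b\in\C$, is equivalent to
  \begin{equation}\label{eq:eigen}
    (i-b)\psi_z=2i\Phi\psi,\qquad (i+b)\psi_{\bar z}=2i\Psi\psi.
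  \end{equation}
\end{Lem}
\begin{proof}
  Let $\psi\in\Hh_h$. By \eqref{eq:EL} we have
  $d(\beta\psi)=-\beta\wedge d\psi=0$, so $\beta\psi=d\phi$ on $\C$. The
  differences $k_\gamma=\phi(z+\gamma)-h(\gamma)\phi(z)$ are constant, and
  since $\Gamma$ is abelian,
  \[ (h(\gamma_0)-1)k_\gamma=(h(\gamma)-1)k_{\gamma_0}
  \qquad\text{for all }\gamma_0,\gamma\in\Gamma. \]
  Choose $\gamma_0$ with $h(\gamma_0)\neq1$. Exactly one choice of the
  constant of integration gives $k_{\gamma_0}=0$, and then $\phi$ has
  multiplier $h$. With this choice we set
  \[ B_h\psi=S\psi-\phi. \]
  Again by \eqref{eq:EL}, $d(B_h\psi)=Sd\psi-\alpha\psi$. This form takes
  values in $L$, so $B_h\psi\in\Hh_h$.

  A constant section with multiplier $h\neq1$ is zero. Hence $B_h\psi=b\psi$
  is equivalent to
  \begin{equation}\label{eq:eigen2}
    (S-b)d\psi=\alpha\psi.
  \end{equation}
  This is \eqref{eq:eigen}, because $\psi_z\in L_+$ and $\psi_{\bar z}\in L_-$
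  by Lemma~\ref{lem:type}.
\end{proof}

For $b\neq\pm i$, each of \eqref{eq:eigen} and \eqref{eq:eigen2} says that
\begin{equation}\label{eq:mu}
  \nabla^\mu\psi=0\qquad\text{with}\qquad
  \mu=\frac{b+i}{b-i}\in\C_*\backslash\{1\}.
\end{equation}
An eigenvector $\psi$ with $b=i$ solves the \emph{limit equation}
\begin{equation}\label{eq:limit}
  \Phi\psi=0,\qquad \psi_{\bar z}=\Psi\psi,\qquad \psi_z\in L_+.
\end{equation}
If $b=-i$, then $\psi j$ solves \eqref{eq:limit}.

\subsection{The limit equation}

\begin{Lem}\label{lem:limit}
  If the complex vector space $E$ of solutions to \eqref{eq:limit} on $\C$ has
  dimension greater than four, then $(f,\eta)$ is of holomorphic type.
\end{Lem}
\begin{proof}
  The elements of $E$ are holomorphic sections of $V$ for the complex
  holomorphic structure $\partial_{\bar z}-\Psi$. Choose
  $\psi_1,\dots,\psi_r\in E$ that are linearly independent at some point, with
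  $r\leq4$ maximal. Away from a discrete subset of $\C$ they are a frame of a
  subbundle $W\subset\ker\Phi$. Since $\dim E>r$, some $\psi\in E$ has the
  form $\psi=\sum g_k\psi_k$ with meromorphic functions $g_k$ that are not all
  constant. Then
  \[ \sum(g_k)_z\psi_k=\psi_z-\sum g_k(\psi_k)_z \]
  lies in both $W$ and $L_+$, and it is non--zero away from a discrete set.

  On the complement $U$ of these discrete sets we thus have $L_+\subset W$.
  Since $(\psi_k)_z\in L_+$, the bundle $W$ is invariant under $\partial_z$.
  It therefore contains $V_+$ by \eqref{eq:osculate}, and then $\im Q'$ by
  \eqref{eq:blocks}. So on $U$
  \begin{equation}\label{eq:sandwich}
    V_+\oplus\im Q'\subset W\subset\ker\Phi.
  \end{equation}

  We first deduce that $\eta\equiv0$. By \eqref{eq:sandwich} and $A'V_+=0$,
  the endomorphism $\eta'$ vanishes on $V_+$. If $v$ spans $L_-$, then
  $v_z\in L$, and \eqref{eq:EL} gives
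  \[ 0=(\beta'v)_{\bar z}-(\beta''v)_z=\beta'v_{\bar z}-\beta''v_z
  =\beta'v_{\bar z}. \]
  By \eqref{eq:osculate}, $\beta'=2iQ'+\eta'$ vanishes on $V_-$, and hence so
  does $\eta'$. Thus $\eta'\equiv0$, which implies $\eta\equiv0$, $\Phi=A'$
  and $\Psi=A''$.

  Now \eqref{eq:EL} reads $A'_{\bar z}+A''_z=0$ and $Q'_{\bar z}+Q''_z=0$. By
  \eqref{eq:blocks}, the upper right block of the first equation and the lower
  left block of the second are
  \[ \bar\partial_+A'=A'\bar\partial_-,\qquad
  \bar\partial_-Q'=Q'\bar\partial_+. \]
  So $A'$ and $Q'$ are holomorphic bundle maps. Assume that $f$ is not super
  conformal. Then their zeros are discrete, and we remove them from $U$. The
  left side of \eqref{eq:sandwich} now has rank at least three and the right
  side has rank three. Hence $\ker A'=W$ is invariant under $\partial_z$.

  Consider $K=\ker A'\cap\ker A''$ on $U$. Because $A'\colon V_-\to L_+$ and
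  $A''\colon V_+\to L_-$ have rank one, $K$ is an $S$--invariant quaternionic
  line bundle. Let $v$ be a section of $K$. Then $A'v_z=0$ by the invariance
  of $\ker A'$. Moreover,
  \[ 0=(A'v)_{\bar z}+(A''v)_z=A'v_{\bar z}+A''v_z, \]
  where the two terms on the right lie in $L_+$ and $L_-$. Hence $A''v_z=0$,
  so $v_z\in K$. Applying this to $vj$ gives $v_{\bar z}\in K$. As $U$ is
  connected and dense, $K$ is a constant line that is $S$--invariant
  everywhere. So $f$ is Euclidean minimal with planar ends.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:multipliers}}
\label{sec:proof_multipliers}
The multiplier $h=1$ occurs for $\nabla^1=d$. For any other $h\in\Spec$, the
space $\Hh_h$ is non--zero and finite dimensional, so $B_h$ has an
eigenvector. If its eigenvalue is not $\pm i$, the eigenvector is parallel by
\eqref{eq:mu}. Otherwise $h$ or $\bar h$ is the multiplier of a non--zero
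element of $E$. Sections with distinct multipliers are linearly independent,
and $\dim E\leq4$ by Lemma~\ref{lem:limit}. This leaves at most eight
exceptions. \qed

\section{The Eigenvalues of the Holonomy}
\label{sec:holonomy}

We now compactify the curve of joint eigenvalues of the holonomy. The argument
uses only the flatness of $\nabla^\mu$ and the way it depends on $\mu$.
Multiple eigenvalues and Jordan blocks play no role.

\subsection{Main result of the section}
Let $Y\subset\C_*\times\M$ be the set of pairs $(\mu,h)$ for which
$\nabla^\mu$ has a non--zero parallel section with multiplier $h$. Let
$H_1(\mu)$, $H_2(\mu)$ be the holonomies along generators $\gamma_1$,
$\gamma_2$ of $\Gamma$. They commute and are holomorphic in $\mu$. The set $Y$
is analytic, since it is given by the condition that the two matrices
$H_l(\mu)-h(\gamma_l)$ have a non--trivial common kernel. Simultaneous
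triangularization gives
\begin{equation}\label{eq:joint}
  \det(s-t_1H_1(\mu)-t_2H_2(\mu))
  =\prod_{k=1}^4\big(s-t_1h_k(\gamma_1)-t_2h_k(\gamma_2)\big),
\end{equation}
where $h_1,\dots,h_4$ are the points of $Y$ over $\mu$, with multiplicities.
As an unordered tuple they therefore depend continuously on $\mu$. So $Y$ is a
curve without isolated points, proper over $\C_*$.

The normalization $X$ of $Y$ is a possibly disconnected Riemann surface. It
comes with a branched covering $\mu\colon X\to\C_*$ with at most four sheets,
and with a holomorphic map $h\colon X\to\M$ that is injective on the generic
fiber of $\mu$.

\begin{Pro}\label{pro:compact}
  The covering $\mu\colon X\to\C_*$ extends to a branched covering
  $\overline X\to\CP^1$ by a compact Riemann surface. At each of the finitely
  many added points, the map $h$ either extends holomorphically or tends to
  infinity, that is, leaves every compact subset of $\M$.
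\end{Pro}

\subsection{Proof of Proposition~\ref{pro:compact}}
The symmetry $(\mu,h)\mapsto(1/\bar\mu,\bar h)$ of $Y$ allows us to consider
only $X_R=\{x\in X\mid|\mu(x)|>R\}$ for large $R$. We show that the logarithms
$a$ and $c$ in \eqref{eq:ac} can be chosen holomorphic on $X_R$, with $c$ and
$a/\mu$ bounded.

\emph{The function $c$.} Let $Z\subset\C\times\hat T$ be the set of
$(\nu,[c])$ for which the operator
\[ \partial_{\bar z}+(\nu-1)\Psi+c \]
has a non--trivial kernel on periodic sections of $V$. This condition depends
only on $[c]$, because $e^{\kappa\bar z-\bar\kappa z}$ is periodic for
$\kappa\in\Gamma'$. The operator is elliptic of index zero, and it is
invertible for $\nu=1$, $[c]\neq0$. Hence $Z$ is an analytic curve. Let $Z'$
be the union of its irreducible components other than $\{0\}\times\hat T$.
Then $Z'$ is closed and meets $\{0\}\times\hat T$ in a finite set $F$.

If $\psi$ is $\nabla^\mu$--parallel with multiplier \eqref{eq:ac}, then
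$e^{-az-c\bar z}\psi$ is periodic and lies in the kernel of the above operator
for $\nu=1/\mu$. So $(1/\mu,[c])$ maps $X$ into $Z'$. Choose small disjoint
discs in $\hat T$ around the points of $F$. Since $\hat T$ is compact, $[c]$
maps $X_R$ into these discs once $R$ is large. Lifting the discs to $\C$ gives
a bounded holomorphic function $c$ on $X_R$. This choice of $c$ determines a
holomorphic function $a$ on $X_R$ for which \eqref{eq:ac} holds.

\emph{The function $a$.} For $|\mu|\geq1$ the coefficients of $\nabla^\mu$ are
bounded by a constant times $|\mu|$. Integrating along the segment from $0$ to
$\gamma_l$, we obtain
\[ |\Re((a+\bar c)\gamma_l)|=\big|\log|h(\gamma_l)|\big|\leq C|\mu|,
\qquad l=1,2. \]
Since $c$ is bounded, so is $a/\mu$.

\emph{The discriminant.} The pair $(a,c)$ separates the points of a generic
fiber. We can therefore choose $t\in\C$ such that the bounded function
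$u=c+ta/\mu$ separates the points of one unbranched fiber. With
$x_1,\dots,x_m$ the points over $\mu$, repeated according to ramification, the
product
\[ \Delta(\mu)=\prod_{k\neq l}\big(u(x_k)-u(x_l)\big) \]
is holomorphic and bounded on $|\mu|>R$, and it is not identically zero. It
extends holomorphically to $\mu=\infty$, so its zeros do not accumulate there.
But $\Delta$ vanishes at every branch value. After enlarging $R$, the surface
$X_R$ is thus a finite unbranched covering of a punctured disc, and hence a
finite union of punctured discs. We fill in their centers.

At each center $c$ is holomorphic and $a$ is meromorphic. If $a$ has no pole
there, $h$ extends holomorphically. If it has a pole, then
$|a+\bar c|\to\infty$, so $h$ tends to infinity. \qed

\subsection{The holonomy spectral curve}
Every component of $X$ has a point over $\mu=1$, where $h=1$. So $h\equiv1$ on
each component on which $h$ is constant. The union of the other components is
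the \emph{holonomy spectral curve} $\Sigma_{hol}$ of \cite{Bo}. It is empty if
and only if all holonomies are unipotent. We write $\overline\Sigma_{hol}$ for
its closure in $\overline X$, and $P\subset\overline\Sigma_{hol}$ for the
finite set of points at which $h$ tends to infinity. By
Proposition~\ref{pro:compact}, the holomorphic map
\begin{equation}\label{eq:proper}
  h\colon\Sigma'=\overline\Sigma_{hol}\backslash P\longrightarrow\M
\end{equation}
is proper.

\section{The Main Theorem and its Detailed Form}
\label{sec:proof}

We combine the two propositions to prove the Main Theorem. Afterwards we read
off the finer description of the spectral curve.

\subsection{Proof of the Main Theorem}\label{sec:proof_main}
We show that \emph{if $(f,\eta)$ is not of holomorphic type, then
$\deg(\perp_f)=0$ and $\Sigma_{mult}$ has finite genus.} This implies the Main
Theorem. Indeed, if $f$ is not Euclidean minimal with planar ends and
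$\deg(\perp_f)\neq0$, then $f$ must be super conformal. If
$\deg(\perp_f)=0$, then $f$ is not super conformal, as noted after
\eqref{eq:degree}, and so $\Sigma_{mult}$ has finite genus.

By Proposition~\ref{pro:multipliers}, the spectrum is contained in the union
of $h(\Sigma')$ and a finite set. This union has measure zero in $\M$. Hence
some $D_{a,c}$ is injective, and \eqref{eq:index} gives $\deg(\perp_f)\leq0$.
The same argument applies to the dual surface. Therefore $\deg(\perp_f)=0$.

The operators $D_{a,c}$ now have index zero, so $\Spec$ is a closed analytic
curve without isolated points. It contains $h(\Sigma_{hol})$, and hence
$h(\Sigma')$. Since \eqref{eq:proper} is proper, $h(\Sigma')$ is closed. Its
complement in $\Spec$ is thus open and finite, and therefore empty. It follows
that $h$ lifts to a proper holomorphic map
\begin{equation}\label{eq:iota}
  \iota\colon\Sigma'\longrightarrow\Sigma_{mult}
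\end{equation}
which is non--constant on every component. Its image is open, closed and
dense, so $\iota$ is surjective.

In particular $\Sigma_{mult}$ has finitely many components. Each of them is
covered, with finite degree $n$, by a compact Riemann surface $\Sigma_0$ with
finitely many punctures. If the component contains $g$ handles, it carries
$2g$ closed 1--forms with compact support whose intersection matrix is
non--degenerate. Their pullbacks have compact support, and their intersection
matrix is $n$ times the original one. They are therefore linearly independent
in $H^1(\Sigma_0,\R)$, and $g$ is at most the genus of $\Sigma_0$. \qed

\subsection{The detailed form of the theorem}
The following is \cite[Theorem~5.1]{Bo}, formulated for an arbitrary Lagrange
multiplier.

\begin{The}\label{the:detailed}
  A constrained Willmore torus $f$ with Lagrange multiplier $\eta$ falls into
  exactly one of three cases.
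  \begin{itemize}
  \item[I.] The covering $\mu\colon\overline\Sigma_{hol}\to\CP^1$ has four
    sheets. The spectral curve $\Sigma_{mult}$ is $\overline\Sigma_{hol}$ with
    two branch points of $\mu$ removed, one over $0$ and one over $\infty$. It
    contains at most four points outside $\Sigma_{hol}$.
  \item[II.] The covering has two sheets, there is one point over each of $0$
    and $\infty$, and $\Sigma_{mult}=\Sigma_{hol}$.
  \item[III.] The pair $(f,\eta)$ is of holomorphic type and all holonomies
    are unipotent. They are trivial if $f$ is super conformal, or if $f$ is
    Euclidean minimal and $*df$ is exact. If $f$ is Euclidean minimal and
    $*df$ has a non--zero period, the corresponding holonomy has two
    $2\times2$ Jordan blocks for every $\mu\neq1$.
  \end{itemize}
  The normal bundle is trivial in Cases~I and~II, and it is non--trivial if
  $f$ is super conformal.
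\end{The}

For the proof we quote two facts that hold for every conformal torus with
$\deg(\perp_f)=0$, see \cite[Theorem~2.6 and Section~4]{BPP2}:
\begin{itemize}
\item[(a)] $\dim_\C\Hh_h=1$ away from a discrete subset of $\Sigma_{mult}$,
\item[(b)] $\Sigma_{mult}$ has at most two ends.
\end{itemize}

\begin{proof}
  Assume first that $(f,\eta)$ is not of holomorphic type, so that
  Section~\ref{sec:proof_main} applies. Since $1\in\Spec$, the curve
  $\Sigma'$ is not empty. If $h\neq1$ and $\dim\Hh_h=1$, then $B_h$ has a
  single eigenvalue, and by \eqref{eq:mu} there is at most one $\mu$ with
  $(\mu,h)\in Y$. By (a), the map \eqref{eq:iota} thus has degree one and is
  biholomorphic. The set $P$ is non--empty, because $h$ is not constant. By
  (b) and the symmetry $(\mu,h)\mapsto(1/\bar\mu,\bar h)$, it consists of one
  point over $0$ and one over $\infty$.

  Both are branch points of $\mu$. Indeed, $\Phi^2=\Psi^2=0$, so the
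  holonomies have determinant one and $h_1h_2h_3h_4=1$ in \eqref{eq:joint}.
  Hence $h$ cannot tend to infinity on a single sheet while it converges on
  all others.

  For $\mu\in S^1$, conjugation $h\mapsto\bar h$ permutes the multipliers over
  $\mu$. If $h=\bar h$, then $\Hh_h$ is a quaternionic vector space and has
  even complex dimension. By (a), conjugation therefore acts freely on the
  fiber of $\Sigma_{hol}$ over generic $\mu\in S^1$. So the number $m$ of
  sheets is $4$ or $2$. Over each of $0$ and $\infty$ there are at most $m-2$
  points outside $P$. This gives Case~I or Case~II.

  Now let $(f,\eta)$ be of holomorphic type. We solve \eqref{eq:eigen2} for
  $b\neq\pm i$. If $A\equiv0$, the solutions are constant. If $Q\equiv0$, then
  $\alpha=-dS$, and the solutions are the periodic sections $(S-b)^{-1}v$ with
  $v\in\H^2$ constant.

  If $f$ is Euclidean minimal, we place $\infty$ at the line spanned by
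  $e=(1,0)$. Away from the ends, $f$ is a map into $\H$ and $L$ is spanned by
  $\ell=(f,1)$. Define $R$ by $S\ell=-\ell R$. Then $R^2=-1$ and $*df=-dfR$.
  The form $\alpha$ preserves $e\H$ and has values in $L$, so $\alpha e=0$.
  Moreover $\alpha\ell=-(dS)\ell=\ell\,dR$. Hence $\psi=eg+\ell\chi$ solves
  \eqref{eq:eigen2} if $dg=-df\chi$ and $R\chi+\chi b$ is constant. With
  $\tilde f$ a local primitive of $*df$, the solutions are
  \[ \chi=Rq-qb,\qquad g=p+\tilde fq+fqb,\qquad p,q\in\H. \]
  Continuation along a loop on which $*df$ has period $\tau$ acts by
  $(p,q)\mapsto(p+\tau q,q)$. This proves the statements of Case~III, in which
  $\Sigma_{hol}$ is empty.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bo} C.~Bohle, Constrained Willmore tori in the 4--sphere.
  \emph{J.\ Differential Geom.} \textbf{86} (2010), 71--131. Numbering refers
  to the 2008 preprint arXiv:0803.0633.

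\bibitem{BLPP} C.~Bohle, K.~Leschke, F.~Pedit, and U.~Pinkall, Conformal maps
  from a 2--torus to the 4--sphere. \emph{J.\ Reine Angew.\ Math.}
  \textbf{671} (2012), 1--30.

\bibitem{BPP2} C.~Bohle, F.~Pedit, and U.~Pinkall, The spectral curve of a
  quaternionic holomorphic line bundle over a 2--torus. \emph{Manuscripta
    Math.} \textbf{130} (2009), 311--352. Numbering refers to arXiv:0904.2475.

\bibitem{BPP1} C.~Bohle, G.~P.~Peters, and U.~Pinkall, Constrained Willmore
  surfaces. \emph{Calc.\ Var.\ Partial Differential Equations} \textbf{32}
  (2008), 263--277.

\bibitem{BFLPP02} F.~Burstall, D.~Ferus, K.~Leschke, F.~Pedit, and U.~Pinkall,
  \emph{Conformal Geometry of Surfaces in $S^4$ and Quaternions}. Lecture
  Notes in Mathematics 1772, Springer, Berlin, 2002.

\bibitem{BPP02} F.~Burstall, F.~Pedit, and U.~Pinkall, Schwarzian derivatives
  and flows of surfaces. \emph{Contemp.\ Math.} \textbf{308} (2002), 39--61.

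\bibitem{GS98} P.~G.~Grinevich and M.~U.~Schmidt, Conformal invariant
  functionals of immersions of tori into $\R^3$. \emph{J.\ Geom.\ Phys.}
  \textbf{26} (1998), 51--78.

\bibitem{Hi} N.~Hitchin, Harmonic maps from a 2--torus to the 3--sphere.
  \emph{J.\ Differential Geom.} \textbf{31} (1990), 627--710.

\bibitem{LPP05} K.~Leschke, F.~Pedit, and U.~Pinkall, Willmore tori in the
  4--sphere with nontrivial normal bundle. \emph{Math.\ Ann.} \textbf{332}
  (2005), 381--394.

\bibitem{OS} R.~Ogilvie and M.~U.~Schmidt, \emph{Quaternionic Analysis of
    Conformal Maps and the Willmore Functional}. arXiv:2506.17723.

\bibitem{PS89} U.~Pinkall and I.~Sterling, On the classification of constant
  mean curvature tori. \emph{Ann.\ of Math.} \textbf{130} (1989), 407--451.

\bibitem{S02} M.~U.~Schmidt, A proof of the Willmore conjecture.
  arXiv:math/0203224.

\bibitem{Ta98} I.~A.~Taimanov, The Weierstrass representation of closed
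  surfaces in $\R^3$. \emph{Funct.\ Anal.\ Appl.} \textbf{32} (1998), 49--62.

\end{thebibliography}

\end{document}
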